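# Automorphisms of rings of differential operators in characteristic p, and perfections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the ring of differential operators on a polynomial algebra $P$ in characteristic $p$. Bavula proved that an automorphism of $D$ is determined by its values on the variables. We describe all automorphisms of $D$: the outer automorphism group is the group of degree-one automorphisms of the perfection of $P$. We deduce sharp forms of Bavula's rigidity theorem. For arbitrary smooth affine varieties we describe all isomorphisms between the rings of differential operators and compute their Picard groups. We show that these rings are derived equivalent exactly when the perfections are isomorphic. In every dimension at least two, a smooth variety other than affine space has the same ring of differential operators as affine space.

## 1. Introduction

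Let $K$ be any field of characteristic $p>0$. Algebra maps, bimodules and functors are $K$-linear, except for the ring endomorphisms in Theorem 5. An *affine algebra* is a reduced finitely generated commutative $K$-algebra. A *smooth domain* is an affine algebra that is a domain and is smooth over $K$.

For an affine algebra $A$, let $D(A)$ be Grothendieck's ring of $K$-linear differential operators, and put
$$A_e=K[A^{p^e}]\subseteq A,\qquad A^{\rm perf}=\bigcup_e A^{1/p^e}.$$
We fix $n\ge1$ and write $P=K[x_1,\dots,x_n]$ and $D=D(P)$. Thus $P_e=K[x_1^{p^e},\dots,x_n^{p^e}]$. Let $\Delta\subset D$ be the span of the divided powers $\partial^{[\beta]}$.

### Previous results

Bavula [B1] proved that $\sigma\in\operatorname{Aut}D$ is determined by $\sigma(x_1),\dots,\sigma(x_n)$. He also listed the extensions of the Frobenius of $P$ to $D$ that preserve $\Delta$, and showed that every Frobenius satisfying three axioms is conjugate to one of them.

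In [B2] he computed the automorphisms that *preserve the order filtration*, for polynomial and Laurent polynomial algebras. He notes there that little is known about the full group in characteristic $p$, even for $n=1$. I know of no later determination of it.

It is classical that, for smooth $A$, the ring $D(A)$ is a union of endomorphism rings of projective modules [Ch, Sm]. Its modules satisfy Frobenius descent (Katz, see [Gi]). Finite universal homeomorphisms induce equivalences between categories of $F$-divided bundles [ES, LZ].

In characteristic zero, Dixmier [Di] found $\operatorname{Aut}D$ for $n=1$, and Cannings–Holland and Wilson described Picard groups for curves (see [Wi]). The question whether $D(A)$ determines a smooth $A$, and Orlov's derived version of it, are discussed in [BW, Ti]. Over $\mathbb C$, Tikaradze [Ti] recovers the cotangent bundle.

### New results

We say that a statement holds for *deep* $a\in A$ if it holds for all $a$ in some $A_e$. Let $\varphi:A^{\rm perf}\to B^{\rm perf}$ be an isomorphism. By finite generation, $\varphi(A_e)\subseteq B$ for large $e$.

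A $K$-linear map $T$ from an $A$-module to a $B$-module is *$\varphi$-linear* if $T\circ a=\varphi(a)\circ T$ for deep $a$. If $A$ and $B$ are smooth domains of dimension $n$, put
$$\deg\varphi=p^{-ne}\,[\operatorname{Frac}B:\operatorname{Frac}\varphi(A_e)]\in p^{\mathbb Z}\qquad(e\gg0).$$

**Theorem 1 (the automorphism group).** Every $\sigma\in\operatorname{Aut}D$ agrees on deep elements of $P$ with a unique automorphism $\rho(\sigma)$ of $P^{\rm perf}$. The sequence
$$1\longrightarrow D^\times/K^\times\longrightarrow\operatorname{Aut}D\xrightarrow{\ \rho\ }\operatorname{Aut}P^{\rm perf}\xrightarrow{\ \deg\ }p^{\mathbb Z}\longrightarrow1$$
is exact. The automorphisms with $\rho(\sigma)=\varphi$ are the maps $d\mapsto TdT^{-1}$, where $T:P\to P$ is a $\varphi$-linear bijection.

For $n=1$ we have $\operatorname{Out}D\cong\operatorname{Aff}_1(K^{\rm perf})$. If moreover $K$ is perfect, then
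$$\operatorname{Aut}D(K[x])\cong\Big(\bigcup_e \mathrm{GL}_{p^e}(K[x^{p^e}])\Big/K^\times\Big)\rtimes\operatorname{Aff}_1(K).$$

For example, take $n=2$ and $T(x_1^ix_2^{pj+r})=x_1^{pi+r}x_2^j$ for $0\le r<p$. This gives an automorphism with $\sigma(x_1)=x_1^p$ and $\sigma(x_2^p)=x_2$. Its powers show that, for $n\ge2$, inner automorphisms and changes of variables generate a subgroup of infinite index. For $n\ge2$, Theorem 1 reduces $\operatorname{Out}D$ to commutative algebra; we do not give generators for $\operatorname{Aut}P^{\rm perf}$.

Call $S\subseteq D$ *determining* if any two automorphisms that agree on $S$ are equal. Bavula's theorem says that $\{x_1,\dots,x_n\}$ is determining.

**Theorem 2 (sharp rigidity).**

(a) Given $y_1,\dots,y_n\in D$, an automorphism with $\sigma(x_i)=y_i$ exists if and only if every $\operatorname{ad}y_i$ is locally nilpotent and the centralizer of the $y_i$ is the subalgebra they generate.

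(b) Let $S\subseteq P$. If the Jacobian matrix of $S$ has rank $n$, the automorphisms of $D$ fixing $S$ pointwise form a finite subgroup of $\operatorname{Aut}P$. Otherwise infinitely many inner automorphisms fix $S$ pointwise.

(c) The least size of a determining set is $\min(n,2)$. The least size of a determining set of commuting elements is $n$.

Part (a) identifies the image of Bavula's injection. It also shows that the second of his three axioms alone forces a polynomial subalgebra to be conjugate to $P$.

A *stratified line bundle* on a smooth domain $A$ is a left $D(A)$-module that is invertible over $A$. Their isomorphism classes form a group $\operatorname{Strat}(A)$ under $\otimes_A$. Let $\operatorname{Pic}D(A)$ be the group of classes of invertible bimodules.

**Theorem 3 (general varieties).**

(a) If $A$ and $B$ are affine algebras, possibly singular, and $D(A)$ and $D(B)$ are derived equivalent, then $A^{\rm perf}\cong B^{\rm perf}$.

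Now let $A$ and $B$ be smooth domains.

(b) The rings $D(A)$ and $D(B)$ are derived equivalent if and only if they are Morita equivalent, if and only if $A^{\rm perf}\cong B^{\rm perf}$.

(c) $\operatorname{Pic}D(A)\cong\operatorname{Strat}(A)\rtimes\operatorname{Aut}A^{\rm perf}$.

(d) The isomorphisms $D(A)\to D(B)$ are exactly the maps $d\mapsto Td_LT^{-1}$. Here $d_L$ is the action of $d$ on a stratified line bundle $L$, and $T:L\to B$ is a $\varphi$-linear bijection for some isomorphism $\varphi:A^{\rm perf}\to B^{\rm perf}$. Necessarily $\deg\varphi=1$.

The implication from isomorphic perfections to Morita equivalence is a form of the known Frobenius descent. The new part of (b) is the converse.

**Theorem 4 (the isomorphism problem).**

(a) A smooth domain $B$ has $D(B)\cong D$ if and only if $B^{\rm perf}\cong P^{\rm perf}$.

(b) For every $K$ and every $n\ge2$, there is such a $B$ with $B\not\cong P$.

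(c) If $K$ is perfect, smooth domains of dimension one with isomorphic rings of differential operators are isomorphic.

Finally, we remove all side conditions from the classification of Frobenius extensions. Let $F$ be Bavula's canonical Frobenius, $\lambda x^\alpha\partial^{[\beta]}\mapsto\lambda^px^{p\alpha}\partial^{[p\beta]}$.

**Theorem 5 (all extensions of Frobenius).** Let $s\ge1$ and $N=p^{ns}$. Identify $P$ with $(P_s)^N$ using the monomials $x^\alpha$ with all $\alpha_i<p^s$. The ring endomorphisms $G$ of $D$ with $G(a)=a^{p^s}$ for $a\in P$ correspond bijectively to the points $(U_e)$ of
$$\varprojlim_e\ \mathrm{GL}_N(P_s)/\mathrm{GL}_N(P_{s+e}),$$
by the rule $G(d)=U_eF^s(d)U_e^{-1}$ for $P_e$-linear $d$. Some of these endomorphisms are not conjugate under $\operatorname{Aut}D$ to any extension preserving $\Delta$.

## 2. Preliminaries

We use the Quillen–Suslin theorem, that finitely generated projective modules over a polynomial algebra over a field are free. We also use the following standard facts.

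**(F1)** For an affine algebra $A$, we have $D(A)=\bigcup_eD_e(A)$, where $D_e(A)=\operatorname{End}_{A_e}(A)$.

Indeed, let $I$ be the diagonal ideal of $A\otimes_KA$. An operator is differential if and only if a power of $I$ kills it. It is $A_e$-linear if and only if the Frobenius power $I^{[p^e]}$ kills it. These two chains of ideals are cofinal.

Thus $D_e(A)$ is the centralizer of $A_e$ in $D(A)$, and $A$ is its own centralizer.

**(F2)** If $A$ is a smooth domain of dimension $n$, then so is $A_e$, and $A$ is projective of rank $p^{ne}$ over $A_e$. Hence $D_e(A)$ has centre $A_e$. In particular, $D$ has centre $\bigcap_eP_e=K$.

By Morita theory, every $D_e(A)$-module has the form $V=A\otimes_{A_e}V_e$. If $V$ is projective of rank $N$ over $A$, then $V_e$ is projective of rank $N$ over $A_e$, by faithful flatness.

**(F3)** Let $R\subseteq S$ be a finite extension of smooth domains. A finitely generated $S$-module is projective over $S$ if and only if it is projective over $R$. By the Auslander–Buchsbaum formula, both conditions say that it is maximal Cohen–Macaulay.

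Let $\varphi:A^{\rm perf}\to B^{\rm perf}$ be an isomorphism. If $\varphi(A_e)\subseteq B$, then $\varphi(A_{e+f})\subseteq B_f$. The same holds for $\varphi^{-1}$, so the descending chains $\varphi(A_e)$ and $B_f$ are cofinal. Hence, for large $e$, the algebra $B$ is finite and purely inseparable over $\varphi(A_e)$, and
$$D(B)=\bigcup_{e\gg0}\operatorname{End}_{\varphi(A_e)}(B).\tag{1}$$
For smooth domains, $B$ is projective over $\varphi(A_e)$ by (F3). The tower law and (F2) show that $\deg\varphi$ is independent of $e$ and multiplicative in $\varphi$.

The next lemma is Katz's description of stratifications [Gi], in the matrix form used in [MP].

**Lemma 6.** Let $R$ be a smooth domain such that, for every $e$, projective $R_e$-modules of rank $N$ are free. The $D(R)$-module structures on $R^N$ extending its $R$-module structure correspond bijectively to the points $(U_e)$ of $\varprojlim_e\mathrm{GL}_N(R)/\mathrm{GL}_N(R_e)$. An operator $d\in D_e(R)$ acts as $U_e\operatorname{diag}(d,\dots,d)U_e^{-1}$.

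In particular, $\operatorname{Strat}(P)=1$.

*Proof.* By (F2) and freeness, every $D_e(R)$-module structure extending the $R$-structure has the stated form. Two matrices $U,U'$ give the same structure if and only if the entries of $U^{-1}U'$ commute with $D_e(R)$, that is, lie in $R_e$. A $D(R)$-structure is a compatible family of $D_e(R)$-structures.

For $R=P$ and $N=1$ the limit is a point, because $P^\times=P_e^\times=K^\times$. ∎

## 3. Recovering the perfection

The idea is easiest to see for an isomorphism $\sigma:D(A)\to D(B)$. The preimages of finitely many generators of $B$ all commute with some $A_e$. Therefore $\sigma(A_e)$ commutes with $B$, and so lies in $B$. We carry out this argument for derived equivalences.

Let $\mathcal T(A)$ be the homotopy category of bounded complexes of finitely generated projective left $D(A)$-modules. A derived equivalence restricts to a triangle equivalence between these categories.

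Write the terms of $X\in\mathcal T(A)$ as $D(A)^{r_i}\varepsilon_i$, with idempotent matrices $\varepsilon_i$. The entries of the $\varepsilon_i$ and of the differentials lie in one $D_e(A)$. Right multiplication therefore defines an algebra map
$$\alpha_X:A_e\to\operatorname{End}(X).$$
Any morphism $g:X\to Y$ is represented by finitely many matrices, so
$$g\,\alpha_X(a)=\alpha_Y(a)\,g\qquad\text{for deep }a.\tag{2}$$
In particular, on deep elements $\alpha_X$ is independent of the choices and compatible with shifts. Write $\beta$ for the same construction over $B$.

**Proposition 7.** Let $A,B$ be affine algebras and $\Psi:\mathcal T(A)\to\mathcal T(B)$ a triangle equivalence. There is a unique isomorphism $\varphi=\rho(\Psi):A^{\rm perf}\to B^{\rm perf}$ such that, for each $X$,
$$\Psi(\alpha_X(a))=\beta_{\Psi X}(\varphi(a))\qquad\text{for deep }a.$$

*Proof.* Identify the two categories through $\Psi$. Each object $X$ then carries both $\alpha_X$ and $\beta_X$, and both satisfy (2).

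Let $X_0$ be $D(B)$ in degree zero, so that $\operatorname{End}(X_0)=D(B)^{\rm op}$. Apply (2) to finitely many generators of $B$. For deep $a$, the element $\alpha_{X_0}(a)$ commutes with $B$, so it lies in $B$. The resulting algebra map $A_e\to B$ extends uniquely to $\varphi:A^{\rm perf}\to B^{\rm perf}$. This is the only possible choice of $\varphi$.

Call $X$ *good* if $\alpha_X(a)=\beta_X(\varphi(a))$ for deep $a$. The object $X_0$ is good. Shifts and direct summands of good objects are good, by (2).

Let $X'\xrightarrow{u}X\xrightarrow{v}X''\to X'[1]$ be a triangle with $X'$ and $X''$ good. Put
$$\delta(a)=\alpha_X(a)-\beta_X(\varphi(a)).$$
For large $e$, (2) gives $\delta(a)u=0$ and $v\delta(a)=0$ for all $a\in A_e$. The first equality shows that $\delta(a)$ factors through $v$. The second then gives $\delta(a)^2=0$.

The algebra $\beta_X(\varphi(A_e))$ is finitely generated. By (2), after increasing $e$ it commutes with $\alpha_X(A_e)$. Hence $\delta(a^p)=\delta(a)^p=0$ for $a\in A_e$. The two algebra maps therefore agree on $A_{e+1}$, and $X$ is good.

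Every object is obtained from $X_0$ by shifts, extensions and summands. So every object is good.

By symmetry there is $\psi:B^{\rm perf}\to A^{\rm perf}$ such that, for each $X$, we have $\beta_X(b)=\alpha_X(\psi(b))$ for deep $b$. Taking $X=D(A)$ gives $\psi\varphi(a)=a$ for deep $a$, and hence $\psi\varphi=\mathrm{id}$. Likewise $\varphi\psi=\mathrm{id}$. ∎

This proves Theorem 3(a). By uniqueness and (2), $\rho$ respects composition and depends only on the isomorphism class of $\Psi$.

For an invertible $D(B)$-$D(A)$-bimodule $Q$, put $\rho(Q)=\rho(Q\otimes_{D(A)}-)$. For a fixed $q\in Q$ we have $\beta_Q(b)(q)=bq$ for deep $b$, since $b$ commutes with the entries of $q$. So the case $X=D(A)$ of Proposition 7 gives, for each $q\in Q$,
$$qa=\rho(Q)(a)\,q\qquad\text{for deep }a.\tag{3}$$
If $B$ is a domain, then $Q$ is torsion-free over $B$, so (3) characterizes $\rho(Q)$.

For an isomorphism $\sigma:D(A)\to D(B)$, take $Q=D(B)$ with right action through $\sigma$, and take $q=1$. We obtain a unique isomorphism $\rho(\sigma)$ of perfections with
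$$\sigma(a)=\rho(\sigma)(a)\qquad\text{for deep }a.\tag{4}$$

## 4. Proof of Theorem 3(b)–(d)

All commutative algebras in this section are smooth domains, and $n=\dim A$.

**Part (d).** Let $\sigma:D(A)\to D(B)$ be an isomorphism and $\varphi=\rho(\sigma)$. Choose $e$ with $\sigma=\varphi$ on $A_e$. Taking centralizers and using (1), we get an isomorphism of $A_e$-algebras
$$\operatorname{End}_{A_e}(A)\cong\operatorname{End}_{\varphi(A_e)}(B).$$
Comparing ranks shows that $B$ has rank $p^{ne}$ over $\varphi(A_e)$. So $\deg\varphi=1$.

Let $L$ be $B$ with $D(A)$ acting through $\sigma$. It is projective of rank $p^{ne}$ over $A_e$. By (F3) it is projective over $A$, necessarily of rank one. The identity map $T:L\to B$ is $\varphi$-linear, and $\sigma(d)=Td_LT^{-1}$.

Conversely, let $L$ and $T$ be as in (d). By (F2), $L=A\otimes_{A_e}L_e$ with $L_e$ invertible. So the action map $D_e(A)\to\operatorname{End}_{A_e}(L)$ is bijective. For large $e$, conjugation by $T$ carries $\operatorname{End}_{A_e}(L)$ onto $\operatorname{End}_{\varphi(A_e)}(B)$. By (1), $d\mapsto Td_LT^{-1}$ is an isomorphism $\sigma:D(A)\to D(B)$. By (4), $\rho(\sigma)=\varphi$.

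**Part (b).** Given $\varphi:A^{\rm perf}\cong B^{\rm perf}$, let $Q_\varphi$ be the set of $\varphi$-linear maps $A\to B$. By (1) it is a $D(B)$-$D(A)$-bimodule, and $Q_{\rm id}=D(A)$.

For large $e$, both $A$ and $B$ are projective $A_e$-modules of positive rank. So $A$ is a direct summand of some $B^m$ over $A_e$. Thus
$$\mathrm{id}_A=\sum_jg_jf_j\qquad\text{with }f_j\in Q_\varphi,\ g_j\in Q_{\varphi^{-1}}.$$
For any $\psi:B^{\rm perf}\cong C^{\rm perf}$, the composition map
$$Q_\psi\otimes_{D(B)}Q_\varphi\to Q_{\psi\varphi}\tag{5}$$
is therefore bijective, with inverse $h\mapsto\sum_jhg_j\otimes f_j$. Here we use that $fg_j\in D(B)$ for $f\in Q_\varphi$.

Hence $Q_\varphi$ is invertible, with inverse $Q_{\varphi^{-1}}$. Together with (a), this proves (b).

**Part (c).** By (3), $\rho(Q_\varphi)=\varphi$. By (5), $\varphi\mapsto Q_\varphi$ is a group-theoretic section of
$$\rho:\operatorname{Pic}D(A)\to\operatorname{Aut}A^{\rm perf}.$$
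It remains to find the kernel.

For $L\in\operatorname{Strat}(A)$, the usual tensor product of $D(A)$-modules gives an autoequivalence $L\otimes_A-$. Its bimodule is $Q_L=L\otimes_AD(A)$. Each element of $Q_L$ commutes with deep elements of $A$. So $L\mapsto Q_L$ is a homomorphism into $\ker\rho$, and $Q_L\otimes_{D(A)}A\cong L$.

It now suffices to show that, for $Q\in\ker\rho$, the module $M=Q\otimes_{D(A)}A$ is a stratified line bundle that determines $Q$. For then $Q\cong Q_M$.

As a right module, write $Q=\varepsilon D(A)^r$ with $\varepsilon$ idempotent. The left action is an isomorphism $\sigma:D(A)\to\varepsilon M_r(D(A))\varepsilon$. Apply (3) to the columns of $\varepsilon$. This gives $e$ such that $\varepsilon\in M_r(D_e(A))$ and $\sigma(a)=a\varepsilon$ for $a\in A_e$.

The module $M=\varepsilon A^r$ is then projective over $A_e$, and
$$\varepsilon M_r(D(A))\varepsilon=\bigcup_{f\ge e}\operatorname{End}_{A_f}(M),\qquad Q=\bigcup_{f\ge e}\operatorname{Hom}_{A_f}(A,M).$$
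Taking centralizers of $A_e$ gives an isomorphism of $A_e$-algebras $D_e(A)\cong\operatorname{End}_{A_e}(M)$. So $M$ has rank $p^{ne}$ over $A_e$. By (F3) it is invertible over $A$. The second displayed formula recovers the bimodule $Q$ from the $D(A)$-module $M$. ∎

## 5. Proofs of Theorems 1 and 4

**Lemma 8.** Let $A,B$ be smooth domains of dimension one, and let $\varphi:A^{\rm perf}\cong B^{\rm perf}$ have degree one. Then $\varphi(A_e)=B_e$ for large $e$.

*Proof.* The field $\operatorname{Frac}B$ is purely inseparable of degree $p^e$ over $E=\operatorname{Frac}\varphi(A_e)$. So $E$ contains $\operatorname{Frac}B_e$. Both subfields have index $p^e$, so they coincide. The rings $\varphi(A_e)$ and $B_e$ are normal, and $B$ is integral over each. Hence both equal $B\cap E$. ∎

**Proof of Theorem 1.** The homomorphism $\rho$ is given by (4). Since $\operatorname{Strat}(P)=1$, Theorem 3(d) gives the description by bijections $T$. It also gives $\deg\rho(\sigma)=1$.

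The $\mathrm{id}$-linear bijections of $P$ are exactly the units of $D$. So $\ker\rho$ is the group $D^\times/K^\times$ of inner automorphisms.

Suppose $\deg\varphi=1$. For large $e$, the module $P$ is projective of rank $p^{ne}$ over the polynomial algebra $\varphi(P_e)$. By Quillen–Suslin it is free. It is also free of rank $p^{ne}$ over $P_e$. Matching two bases gives a $\varphi$-linear bijection, so $\varphi$ lies in the image of $\rho$.

The automorphism $\pi$ of $P^{\rm perf}$ that sends $x_1$ to $x_1^p$ and fixes the other variables has degree $p$. So $\deg$ is onto, and the sequence is exact.

Let $n=1$ and $\deg\varphi=1$. By Lemma 8, $\varphi(x^{p^e})=\lambda x^{p^e}+\mu$ for some $e$, with $\lambda\in K^\times$ and $\mu\in K$. So $\varphi\in\operatorname{Aff}_1(K^{\rm perf})$. Conversely, each element of this group preserves some $P_e$ and so has degree one.

For perfect $K$, changes of variables split the resulting sequence. Finally, $D^\times=\bigcup_eD_e(P)^\times$ and $D_e(P)\cong M_{p^e}(K[x^{p^e}])$. ∎

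Bavula's rigidity theorem follows at once. An automorphism fixing $P$ lies in $\ker\rho$, so it is conjugation by a unit. That unit centralizes $P$, so it lies in $P^\times=K^\times$.

**Proof of Theorem 4.** (a) Necessity follows from (4). Conversely, let $\varphi:P^{\rm perf}\cong B^{\rm perf}$. After composing with a power of $\pi$, we may assume $\deg\varphi=1$. By Quillen–Suslin, $B$ is free of rank $p^{ne}$ over $\varphi(P_e)$ for large $e$. So there is a $\varphi$-linear bijection $P\to B$, and Theorem 3(d) applies.

(b) Let
$$B=K[x,y,z]/(z^p-x-x^2y).$$
The equation is linear in $y$ with coprime coefficients, so $B$ is a domain. It is smooth because $1+2xy$ and $x^2$ generate the unit ideal. Since $B^p\subseteq K[x,y]\subseteq B$, we have $B^{\rm perf}=K[x,y]^{\rm perf}$.

We show that $B$ is not factorial. The ideal $(x,z)$ is a prime of height one. Suppose it equals $gB$. Then $g$ divides $x$, so $g$ is a unit of $B[1/x]=K[x^{\pm1},z]$. Hence $g=\lambda x^k$ with $\lambda\in K^\times$. Neither $g$ nor $x$ is a unit of $B$, so $k\ge1$. Then $z\in xB$, which contradicts $B/xB=K[y,z]/(z^p)$.

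Thus $B[x_3,\dots,x_n]$ is a smooth non-factorial domain. By (a), its ring of differential operators is isomorphic to $D$.

(c) Theorem 3(d) and Lemma 8 give $\varphi(A_e)=B_e$. Since $K$ is perfect, $A_e=A^{p^e}$ and $B_e=B^{p^e}$. Taking roots gives $\varphi(A)=B$. ∎

**A stably polynomial example.** Let $\ell\ne p$ be a prime and
$$B=K[x,y,z,t]/(x^2y+z^{p^2}+t+t^{\ell p}).$$
Asanuma proved that $B$ becomes a polynomial algebra after adjoining one variable. Gupta proved that $B$ is not a polynomial algebra. See [Gu] for both statements.

Put $w=z^p+t^\ell$. Then $t=-x^2y-w^p$ and $z^p=w-t^\ell$, so $B^p\subseteq K[x,y,w]\subseteq B$. By dimension, $K[x,y,w]$ is a polynomial algebra. Theorem 4(a) gives $D(B)\cong D(K[x_1,x_2,x_3])$.

## 6. Proof of Theorem 2

Write $E=\operatorname{Frac}P$ and $E_f=\operatorname{Frac}P_f$. Then $\operatorname{End}_{E_f}(E)=E_f\otimes_{P_f}D_f(P)$.

**Lemma 9.** Let $S\subseteq D_f(P)$ consist of commuting elements. Suppose that the subalgebra $C=E_f[S]$ of $\operatorname{End}_{E_f}(E)$ has dimension less than $p^{nf}$ over $E_f$. Then infinitely many inner automorphisms of $D$ fix $S$ pointwise.

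*Proof.* We first find $\nu\in\operatorname{End}_C(E)$ with $\nu\ne0$ and $\nu^2=0$. If $C$ is not reduced, choose $\nu$ in $C$. Otherwise $C$ is a product of fields. Since $\dim C<\dim E$, some simple $C$-module occurs at least twice in $E$. Take for $\nu$ an off-diagonal matrix unit between two copies.

After clearing denominators, $\nu\in D_f(P)$. The units $1+a\nu$, for $a\in P_f$, commute with $S$ and are pairwise distinct modulo $K^\times$. ∎

**Part (a).** The conditions hold for the $x_i$, so they are necessary.

Conversely, assume them, and let $B$ be the subalgebra generated by the $y_i$. It equals its own centralizer, so it is commutative. Some $P_e$ commutes with all the $y_i$, and hence $P_e\subseteq B$.

For large $f$, the derivation $\operatorname{ad}(y_i^{p^f})=(\operatorname{ad}y_i)^{p^f}$ kills every $x_j$. So $y_i^{p^f}\in P$. Therefore
$$B_{e+f}\subseteq P_e\subseteq B.\tag{6}$$
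Thus $B$ is finite over $P_e$ and has dimension $n$. Since it has $n$ generators, it is a polynomial algebra in the $y_i$.

The algebra $B\subseteq D$ acts on $P$. By (F3), $P$ is projective over $B$. The ring $\operatorname{End}_B(P)$ lies in $D_e(P)$, so it is the centralizer of $B$ in $D$, namely $B$. Hence $P$ has rank one over $B$ and is free, say with generator $v$.

Define a bijection $T:P\to P$ by $T(g(x))=g(y)v$. Then $Tx_iT^{-1}=y_i$, so $TD_k(P)T^{-1}=\operatorname{End}_{B_k}(P)$ for all $k$. By (6) the chains $B_k$ and $P_k$ are cofinal. So $TDT^{-1}=D$, and conjugation by $T$ is the required automorphism.

**Part (b).** Suppose the Jacobian matrix has rank $n$. Then $\Omega_{E/K(S)}=0$, so $E/K(S)$ is finite and separable. For every $e$, the extension $E/E_e(S)$ is both separable and purely inseparable. So $E_e(S)=E$.

An operator in $D_e(P)$ that commutes with $S$ is therefore $E$-linear on $E$, and so lies in $P$. Thus the centralizer of $S$ is $P$. An automorphism fixing $S$ must preserve $P$. By rigidity it is the change of variables that it induces on $P$. There are at most $[E:K(S)]$ of these.

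If the rank is less than $n$, then $E_1[S]\ne E$, because $\Omega_{E/E_1}=\Omega_{E/K}$ is not spanned by $dS$. Lemma 9 applies with $f=1$.

**Part (c), lower bounds.** Let $d_1,\dots,d_m\in D_e(P)$ commute, with $m<n$. The characteristic polynomial $\chi_i$ of $d_i$ over $P_e$ has degree $p^{ne}$. For $f\ge e$, the polynomial $\chi_i^{p^{f-e}}$ has coefficients in $P_f$ and kills $d_i$. So
$$\dim_{E_f}E_f[d_1,\dots,d_m]\le p^{m(ne+f-e)},$$
which is less than $p^{nf}$ for large $f$. By Lemma 9, the set is not determining. In particular, a single element is never determining when $n\ge2$.

**Part (c), upper bounds.** The commuting set $\{x_1,\dots,x_n\}$ is determining. It lies in $D_1(P)\cong M_N(P_1)$, where $N=p^n>n$. So it suffices to generate this algebra by two elements. With matrix units $e_{ij}$, take
$$u=\sum_{i<N}e_{i,i+1},\qquad v=e_{N1}+\sum_{i=1}^nx_i^p\,e_{i1}.$$
The algebra they generate contains
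$$u^{N-1}v=e_{11},\qquad e_{11}u^{j-1}=e_{1j},\qquad e_{1i}v=x_i^pe_{11}\quad(i\le n).$$
So it contains $P_1e_{11}$. Moreover,
$$u^{N-j}v\in e_{j1}+\sum_{i<j}P_1e_{i1}.$$
By induction on $j$, the algebra contains every $e_{j1}$. Hence it is all of $M_N(P_1)$. ∎

## 7. Proof of Theorem 5

Put $t_i=x_i^{p^s}$ and $R=P_s=K[t_1,\dots,t_n]$. Let $D^\circ$ be the ring of differential operators on $\mathbb F_p[x_1,\dots,x_n]$. Then $D=K\otimes_{\mathbb F_p}D^\circ$. Renaming $x_i$ as $t_i$ also identifies $D(R)$ with $K\otimes_{\mathbb F_p}D^\circ$.

**The bijection.** Restrict $G$ to $D^\circ$ and extend $K$-linearly. This gives a bijection from the extensions $G$ to the $K$-algebra maps $G':D(R)\to D$ that are the identity on $R$. The inverse is $G(\lambda\otimes d)=G'(\lambda^{p^s}\otimes d)$.

Such a $G'$ is the same thing as a $D(R)$-module structure on $P=R^N$ extending the $R$-module structure. Indeed, any such action sends $D_e(R)$ into $\operatorname{End}_{R_e}(P)\subseteq D$.

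The diagonal action corresponds to $F^s$. This follows from Lucas's congruence
$$\binom{\alpha+p^s\gamma}{p^s\beta}\equiv\binom{\gamma}{\beta}\pmod p\qquad(0\le\alpha_i<p^s).$$
Lemma 6 now gives the stated bijection and formula.

**Extensions outside Bavula's list.** If $G(\Delta)\subseteq\Delta$, then $\partial_1$ commutes with $G(P)$ and $G(\Delta)$, and so with $G(D)$. Conjugating $G$ by an automorphism transports the centralizer of its image. It therefore suffices to construct a $G$ whose image has centralizer $K$.

We take $U_0=1$ and $U_{e+1}=U_eg_e$, with matrices $g_e\in\mathrm{GL}_N(R_e)$ to be chosen. An element $h\in D$ that centralizes $G(D)$ commutes with $R$, so $h\in M_N(R)$. It also commutes with each $G'(D_e(R))$, which means
$$U_e^{-1}hU_e\in M_N(R_e)\qquad\text{for all }e.\tag{7}$$

List the off-diagonal matrix units as $\eta_0,\dots,\eta_{m-1}$. We choose the $g_e$ in stages $k=1,2,\dots$. Degrees are total degrees in the $t_i$.

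Suppose that $U_0,\dots,U_e$ have been defined before stage $k$. Choose $f\ge e$ such that $U_e^{-1}hU_e$ has degree less than $p^f$ whenever $h\in M_N(R)$ has degree at most $k$. Set
$$g_i=1\quad(e\le i<f),\qquad g_{f+j}=1+t_1^{p^{f+j}}\eta_j\quad(0\le j<m).$$

Let $h$ satisfy (7), and consider a stage $k\ge\deg h$. The matrix $c=U_f^{-1}hU_f$ lies in $M_N(R_f)$ and has degree less than $p^f$. So $c$ is constant. With $\tau=t_1^{p^f}$, condition (7) gives
$$g_f^{-1}cg_f=c+\tau[c,\eta_0]-\tau^2\eta_0c\eta_0\in M_N(R_{f+1}).$$
The monomial $\tau$ does not occur in any element of $R_{f+1}$. So $[c,\eta_0]=0$, and $U_{f+1}^{-1}hU_{f+1}=c$.

Repeating this step shows that $c$ commutes with every $\eta_j$. Since $N\ge2$, the matrix $c$ is scalar, and $h=c\in K$. ∎

## References

- [B1] V. V. Bavula, *Extensions of the Frobenius to the ring of differential operators on a polynomial algebra in prime characteristic*, Trans. Amer. Math. Soc. 363 (2011), 417–437.
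- [B2] V. V. Bavula, *The group of order preserving automorphisms of the ring of differential operators on a Laurent polynomial algebra in prime characteristic*, Proc. Amer. Math. Soc. 137 (2009), 1891–1898.
- [BW] Yu. Berest and G. Wilson, *Differential isomorphism and equivalence of algebraic varieties*, arXiv:math/0304320.
- [Ch] S. U. Chase, *On the homological dimension of algebras of differential operators*, Comm. Algebra 1 (1974).
- [Di] J. Dixmier, *Sur les algèbres de Weyl*, Bull. Soc. Math. France 96 (1968), 209–242.
- [ES] H. Esnault and V. Srinivas, *Simply connected varieties in characteristic p>0*, arXiv:1404.7838.
- [Gi] D. Gieseker, *Flat vector bundles and the fundamental group in non-zero characteristics*, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975).
- [Gu] N. Gupta, *On the cancellation problem for the affine space $\mathbb A^3$ in characteristic p*, Invent. Math. 195 (2014), 279–288.
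- [LZ] A. Langer and L. Zhang, *F-divided bundles on normal F-finite schemes*, arXiv:2510.10582.
- [MP] B. H. Matzat and M. van der Put, *Iterative differential equations and the Abhyankar conjecture*, J. Reine Angew. Math. 557 (2003).
- [Sm] S. P. Smith, *The global homological dimension of the ring of differential operators on a nonsingular variety over a field of positive characteristic*, J. Algebra 107 (1987), 98–105.
- [Ti] A. Tikaradze, *On the isomorphism problem for the rings of differential operators on smooth affine varieties*, arXiv:1811.00182.
- [Wi] G. Wilson, *Picard groups of differential operators on curves*, arXiv:1010.4546.
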